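\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\one{\mathbf{1}}
\def\hS{\widehat{\Sigma}}
\def\r{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{spec}

\title{Modular functors, rigidity and the Verlinde algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The question treated in this paper goes back to the beginnings of conformal field theory. A modular functor assigns vector spaces to labelled surfaces, compatibly with gluing. It has been clear since the work of Verlinde \cite{verlinde}, Moore and Seiberg \cite{ms} and Segal \cite{segal} that this simple structure is very restrictive. One expects the fusion rules to form a semisimple algebra, Dehn twists to have finite order, and genus $0$ to determine everything else. All of this is explained if the braided category spanned by the labels is {\em rigid}, i.e.\ if its objects have duals. Bakalov and Kirillov \cite{bk} asked whether rigidity follows from the axioms, and Etingof and Penneys \cite{ep} recently proved that it does.

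One of the axioms used there, however, is not forced by the topology: the vacuum label is required to be self-dual. This need not hold in a $1+1$-dimensional field theory valued in $2$-vector spaces. It also fails in examples, such as lattice theories with a background charge \cite{alsw}. Accordingly, it is absent from the general theory of M\"uller and Woike \cite{mw} and of Brochier and Woike \cite{bw}.

In this generality, as far as we know, the question of rigidity has remained open, and all the known modular functors with finitely many simple labels and a semisimple category of labels are rigid. Genus $0$ alone certainly does not force rigidity. The closest approach to a counterexample in all genera is due to Hu, Kriz and Kriz \cite{hkk}, who realized the algebra $\Z[x]/(x^2)$ by a modular functor on {\em spin} surfaces. They also showed, by comparing Dehn twists with the center of $SL_2(\Z)$, that this cannot be done on oriented surfaces. It could therefore be suspected that the mapping class group of the torus always enforces rigidity. We prove that it does not (the terms are defined in Section \ref{smod}):

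\begin{theorem}
\label{t1}
There exists a modular functor on oriented surfaces, with four labels, whose Verlinde algebra is
$$\Z[x,y]/(x^2,y^2).$$
In particular, its Verlinde algebra is not semisimple and its category of labels is not rigid. Every modular functor with fewer than four labels is rigid.

More generally, the integral cohomology ring of a connected sum of $p$ copies of $S^2\times S^2$ and $s$ copies of $\C P^2$, with its standard basis, is the Verlinde algebra of a modular functor if and only if $p\geq 1$, and either $s\geq 1$ or $p$ is odd.
\end{theorem}

These examples come from a classification. We call a modular functor {\em totally non-rigid} if the vacuum is not self-dual and is the only rigid label. By a {\em reduced} modular functor we mean one which has no vacuum, and is defined only on annuli and on surfaces of negative Euler characteristic. It turns out that in a totally non-rigid modular functor, the torus decouples from the other surfaces almost completely.

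\begin{theorem}
\label{t2}
Up to isomorphism, totally non-rigid modular functors correspond bijectively to pairs $(Y,\rho)$. Here $Y$ is a reduced modular functor with a label set $J$, and $\rho$ is a representation of $SL_2(\Z)$ on $\C^{J\amalg\{\one,K\}}$ in which the Dehn twist acts by the twists of the labels and the center acts by duality of the labels.
\end{theorem}

The two conditions on $\rho$ are exactly those which gave the obstruction in \cite{hkk}. Our last result says that they can always be met by adding labels.

\begin{theorem}
\label{t3}
Let $Y$ be a reduced modular functor, and let $\sigma$ be a finite-dimensional representation of $SL_2(\Z)$ in which the Dehn twist is diagonalizable. Then there is a totally non-rigid modular functor which restricts to $Y$ on a subset of its labels, and whose value on the torus has $\sigma$ as a direct summand.

Furthermore, there are uncountably many modular functors which agree on all connected surfaces of genus $\neq 1$, but give pairwise non-isomorphic representations on the torus.
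\end{theorem}

\vspace{3mm}
\noindent
{\bf Comments:} 1. Thus several standard theorems fail once the vacuum is not self-dual. These include the finite order of Dehn twists \cite{vafa}, the congruence subgroup property \cite{ns}, the finiteness of the number of theories with given fusion rules \cite{eno}, and the determination of a modular functor by genus $0$ \cite{au}. (The last point does not conflict with \cite{bw}, where the extensions of the mapping class groups are allowed to vary when two modular functors are compared.)

2. The counterexamples need not be small. By Theorem \ref{t3} and the examples in \ref{sexamples}, a non-rigid modular functor can agree with any given modular functor on all closed surfaces of genus $\geq 2$. It can also contain the Jones representations of the braid groups $B_n$, $n\leq m$, for any given $m$ and any $q$ which is not a root of unity.

3. Our modular functors have no central charge and no signs in their gluing maps. The examples are therefore modular functors under the more permissive conventions as well, while the non-existence statements refer to Definition \ref{dmod}. We do not classify the non-rigid modular functors which have rigid labels besides the vacuum, and we do not claim that any of our examples comes from a vertex operator algebra.

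\vspace{3mm}
Section \ref{smod} contains the definitions, a criterion for rigidity, and examples of reduced modular functors. The torus is discussed in Section \ref{storus}. In Section \ref{svac}, we construct a modular functor from a pair $(Y,\rho)$, and in Section \ref{sclass} we show that every totally non-rigid one arises in this way. Theorems \ref{t1} and \ref{t3} are proved in Section \ref{sproof}.

\section{Modular functors and Verlinde algebras}
\label{smod}

By a {\em surface} we mean a compact oriented topological $2$-manifold whose boundary circles are parametrized by $S^1\subset\C$, compatibly with the orientation. {\em Morphisms} are isotopy classes of oriented homeomorphisms which commute with the parametrizations. A {\em cut} $c$ of a surface $\Sigma$ is a finite set of disjoint simple closed curves in its interior, each with a parametrization given up to $z\mapsto\bar z$. Cutting along $c$ produces a surface $\Sigma_c$, whose components we call {\em pieces}.

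Let $I$ be a finite set with an involution $i\mapsto i^*$. A {\em labelling} of $\Sigma$ assigns an element of $I$ to each boundary circle. A labelling of $c$ does the same for the new boundary circles of $\Sigma_c$, so that the two sides of each curve receive labels of the form $i$, $i^*$.

Denote by $D$ the disk and by $P$ the pair of pants. Let $A=S^1\times[0,1]$, with the boundary parametrizations $(z,0)$ and $(\bar z,1)$. There is exactly one morphism between any two disks. The morphisms $A\r A$ form the group $\Z\times\Z/2$, generated by the Dehn twist $t$ and the flip $f(z,u)=(\bar z,1-u)$.

\subsection{Definition:}\label{dmod}
A {\em modular functor} with label set $I$ is a symmetric monoidal functor $Z$ from labelled surfaces, under disjoint union, to finite-dimensional $\C$-vector spaces, together with isomorphisms
$$g_c:\bigoplus_\mu Z(\Sigma_c;\lambda,\mu)\r Z(\Sigma;\lambda)$$
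for all cuts $c$, where $\mu$ runs through the labellings of $c$. We require the following.
\begin{enumerate}
\item The maps $g_c$ are natural with respect to homeomorphisms of pairs $(\Sigma,c)$, and compatible with disjoint unions. Also, $g_\emptyset=Id$, and {\em transitivity} holds: $g_{c\amalg d}=g_c\circ\bigoplus g_d$.
\item The dimension of $Z(A;i,j)$ is $1$ if $j=i^*$, and $0$ otherwise.
\item There is exactly one label $K$ with $Z(D;K)\neq 0$, and this space has dimension $1$.
\end{enumerate}
The label $\one=K^*$ is called the {\em vacuum}. An isomorphism of modular functors is a bijection of labels compatible with $*$, together with a monoidal natural isomorphism commuting with the maps $g_c$.

\vspace{3mm}
\noindent
{\bf Comment:} Cutting the sphere along its equator shows that $Z(S^2)\neq0$ if and only if $K=\one$. This is the additional axiom of \cite{segal,bk} which we do not impose.

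\subsection{The Verlinde algebra}
This is the free abelian group on $I$, with the product
$$ab=\sum_{e\in I}\dim Z(P;a,b,e^*)\,e.$$
By gluing, it is a commutative ring with unit $\one$. Let $\epsilon$ be the linear form which takes the coefficient of $K$, and put $h=\sum_{i\in I} ii^*$. Then $\epsilon(ab)=\delta_{b,a^*}$ for labels $a,b$, and for a connected surface $\Sigma$ of genus $g$,
\begin{equation}
\label{edim}
\dim Z(\Sigma;a_1,\dots,a_n)=\epsilon(a_1\cdots a_nh^g).
\end{equation}
The genus $0$ part of $Z$ makes the semisimple category with simple objects $I$ into a braided monoidal category, whose Grothendieck ring is the Verlinde algebra (\cite{bk}, Chapter 5; see \cite{mw} for $K\neq\one$). We call $Z$ {\em rigid} if this category is.

We shall use the following special case of the main theorem of \cite{ep}. In a semisimple braided $\C$-linear category with a simple unit and finitely many simple objects, a simple object $a$ is rigid if and only if the unit is a summand of $a\otimes b$ for some $b$. The coefficient of $\one$ in $ab$ is $\epsilon(abK)$, so
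\begin{equation}
\label{erigid}
\text{a label $a$ is rigid if and only if $aK\neq 0$.}
\end{equation}

\begin{proposition}
\label{pdich}
For a modular functor $Z$, the following are equivalent: $K^2\neq0$; $Z$ is rigid; the complexified Verlinde algebra of $Z$ is semisimple.
\end{proposition}

\begin{proof}
The label $K$ occurs in $aa^*$ for every label $a$, and all the structure constants are non-negative. Hence $K^2\neq 0$ implies $aa^*K\neq0$, and $Z$ is rigid by \eqref{erigid}. The complexified Grothendieck ring of a fusion category is semisimple \cite{eno}. Finally, a commutative semisimple algebra has no non-zero nilpotent elements.
\end{proof}

By \eqref{erigid}, $Z$ is totally non-rigid precisely when $K\neq\one$ and $aK=0$ for all labels $a\neq\one$.

\subsection{Definition:}\label{dred}
Call a surface {\em admissible} if each of its components is an annulus or has negative Euler characteristic. Call a curve {\em essential} if it does not bound a disk; it may be parallel to the boundary. Cutting an admissible surface along essential curves gives an admissible surface. A {\em reduced modular functor} $Y$, with a possibly empty label set $J$, is defined as in \ref{dmod}, using only admissible surfaces and essential curves, and omitting axiom (3).

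\subsection{Units and twists}\label{sunit}
Let $Y$ be a modular functor or a reduced one. Cutting $A$ along its middle circle, and rescaling the two halves, gives an isomorphism of lines
$$Y(A;i,i^*)\otimes Y(A;i,i^*)\r Y(A;i,i^*).$$
Let $u_i$ be the unique non-zero idempotent of this product. By uniqueness, the flip $f$ takes $u_i$ to $u_{i^*}$. The Dehn twist $t$ multiplies $u_i$ by a scalar $\theta_i$, the {\em twist} of the label $i$. Since $t$ commutes with $f$, we have $\theta_i=\theta_{i^*}$. In a modular functor, $\theta_{\one}=\theta_K=1$, because $t$ becomes trivial when a disk is glued to $A$.

\subsection{Examples of reduced modular functors:}\label{sexamples}
1. {\em Inert labels.} Let $J$ be any finite set with an involution, and choose scalars $\theta_j=\theta_{j^*}\in\C^\times$. To an annulus $B$ labelled $j,j^*$, assign the line spanned by symbols $[\phi]$, for the morphisms $\phi:A\r B$, with the relations
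$$[\phi t]=\theta_j[\phi],\qquad [\phi f]=[\phi].$$
To every other connected labelled surface, assign $0$. Gluing is concatenation of annuli. This is a reduced modular functor, since every cut of a surface with $\chi<0$ has a piece with $\chi<0$. We call it {\em inert}.

2. {\em Sums.} Given $Y$ and $Y'$, define $Y\oplus Y'$ on the label set $J\amalg J'$ as follows. On a closed connected surface, take the direct sum. On a connected surface with boundary, take $Y$ or $Y'$ if all the labels lie in $J$ or all lie in $J'$, and take $0$ otherwise.

3. Any modular functor restricts to a reduced one, in which its vacuum is a label like any other.

4. Let $X$ be a simple object of a semisimple ribbon category, which may have infinitely many simple objects, and let $m\geq1$. Let $J_+$ be the finite set of pairs $(a,n)$, where $1\leq n\leq m$ and $a$ is the class of a simple summand of $X^{\otimes n}$. Put $J=J_+\amalg J_+^*$, where $J_+^*$ is a second, {\em starred}, copy. To a connected planar surface labelled
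$$(a_1,n_1),\dots,(a_k,n_k),(b,n)^*,\qquad n=n_1+\dots+n_k,$$
assign $\Hom(b,a_1\otimes\dots\otimes a_k)$. To all other connected labelled surfaces, assign $0$. A balanced braided category is an algebra over the framed little disks operad \cite{sw}. Hence these spaces are functorial, and composition of morphisms defines gluing maps, which are bijective by semisimplicity.

We must check that no other gluings contribute. In a contributing labelling of a cut of a connected surface $\Sigma$, every piece is planar and has exactly one starred circle. Counting starred circles, we see that the dual graph of the cut has first Betti number $1-v$, where $v$ is the number of starred circles of $\Sigma$. If $v=1$, we are in the situation just considered. If $v=0$, following the starred circles leads to a cycle of pieces. The degree $n$ does not decrease along the cycle, and increases at every piece which is not an annulus. So all these pieces are annuli, and $\Sigma$ is a torus, which is not admissible.

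This functor contains the representations of $B_n$ on $\Hom(b,X^{\otimes n})$ for $n\leq m$. For the standard representation $X$ of $U_q(sl_2)$, these are the Jones representations.

\section{A special case: The torus}
\label{storus}

Let $\TT=S^1\times\R/\Z$. Cutting along $\gamma=S^1\times\{0\}$ gives $A$. The mapping class group of $\TT$ is
$$SL_2(\Z)=\langle T,L\mid TLT=LTL,\ (TLT)^4=1\rangle,$$
where $T$ is induced by $t$, and the central element $C=(TLT)^2$ is induced by $f$. For a modular functor $Z$, the vectors $e_i=g_\gamma(u_i)$ form a basis of $Z(\TT)$. By \ref{sunit} and naturality,
\begin{equation}
\label{etorus}
Te_i=\theta_ie_i,\qquad Ce_i=e_{i^*}.
\end{equation}

Call a representation {\em even} or {\em odd} if $C$ acts by $1$ or $-1$, respectively. Every representation is the direct sum of an even part $W^+$ and an odd part $W^-$. We write $\spec W$ for the multiset of eigenvalues of $T$ on $W$. In the situation \eqref{etorus}, $\spec W^+$ has one element $\theta_i$ for each orbit of $*$, and $\spec W^-$ has one for each two-element orbit.

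The following lemma extends the argument of \cite{hkk}, Section 3.2.

\begin{lemma}
\label{lobst}
Let $d$ be the number of two-element orbits of $*$ on the labels of a modular functor. If $K\neq\one$, then $d\geq2$. If no label is self-dual, then $d$ is even.
\end{lemma}

\begin{proof}
Since $L$ is conjugate to $T$, every character $\chi$ of $SL_2(\Z)$ satisfies $\chi(C)=\chi(T)^6$. Applying this to determinants gives
$$\det(T|W^-)^6=(-1)^d,\qquad \det(T|W^+)^6=1.$$
If $K\neq\one$ and $d=1$, the first equation contradicts $\theta_\one=1$. If no label is self-dual, the two determinants are equal.
\end{proof}

\subsection{Some representations}\label{sreps}
For $a^{12}=1$, let $V(a)$ be the character $T,L\mapsto a$. It is even if $a^6=1$, and odd otherwise. For $a\neq b$ with $(ab)^6=1$, let $V(a,b)$ be given by
$$T\mapsto\begin{pmatrix}a&a\\0&b\end{pmatrix},\qquad
L\mapsto\begin{pmatrix}b&0\\-b&a\end{pmatrix}$$
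(cf.\ \cite{tw}). Both $TLT$ and $LTL$ map to
$$\begin{pmatrix}0&a^2b\\-ab^2&0\end{pmatrix},$$
whose square is $-(ab)^3$. Thus $V(a,b)$ is a representation, which is odd if $(ab)^3=1$ and even if $(ab)^3=-1$, and on which $T$ is diagonalizable. In particular, {\em every} non-zero complex number is an eigenvalue of a diagonalizable $T$ in some even representation, and also in some odd one.

\subsection{Definition:}\label{ddatum}
Let $Y$ be a reduced modular functor with label set $J$. Put
$$I=J\amalg\{\one,K\},\qquad \one^*=K,\qquad\theta_\one=\theta_K=1.$$
A {\em torus datum} for $Y$ is a representation $\rho$ of $SL_2(\Z)$ on the vector space with basis $e_i$, $i\in I$, which satisfies \eqref{etorus}.

\begin{lemma}
\label{ladd}
Let $Y$ be a reduced modular functor. Let $E^+$ (resp.\ $E^-$) be the multiset of twists of all the orbits (resp.\ the two-element orbits) of $*$ on $I$. Let $W^+$ be an even and $W^-$ an odd representation, with $T$ diagonalizable on both. Suppose that, as multisets,
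$$\spec W^-=E^-+F,\qquad \spec W^+=E^++F+G.$$
Then there is an inert $Y'$, with $|F|$ pairs of dual labels and $|G|$ self-dual labels, such that $Y\oplus Y'$ has a torus datum isomorphic to $W^+\oplus W^-$.
\end{lemma}

\begin{proof}
Take a pair of dual inert labels with twist $\theta$ for each $\theta\in F$, and a self-dual one for each $\theta\in G$. Then \eqref{etorus} defines a representation of the subgroup generated by $T$ and $C$ which is isomorphic to the restriction of $W^+\oplus W^-$. Transport the action of $SL_2(\Z)$ along such an isomorphism.
\end{proof}

\section{The vacuum extension}
\label{svac}

On the level of Frobenius algebras, the construction of this section is the familiar one of adjoining a unit together with its dual. What needs proof is that it remains compatible with all homeomorphisms and gluings. Fix $Y$ and a torus datum $\rho$.

\subsection{Construction: The spaces}\label{sspaces}
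For a connected surface $\Sigma$ labelled by $I$, let $\hS$ be obtained by coning off all the boundary circles labelled $\one$. We distinguish four types.
\begin{itemize}
\item {\em Type $Y$:} $\hS$ is admissible and all its labels lie in $J$. Put $Z(\Sigma)=Y(\hS)$.
\item {\em Type $T$:} $\hS$ is a closed torus. Put
$$Z(\Sigma)=Mor(\TT,\hS)\times_{SL_2(\Z)}\C^I.$$
We write $\phi_*e$ for the class of $(\phi,e)$.
\item {\em Type $D$:} $\hS$ is a disk labelled $K$. Put $Z(\Sigma)=\C$.
\item {\em Null:} all other cases. Put $Z(\Sigma)=0$.
\end{itemize}
A morphism acts through the morphism it induces on $\hS$, trivially so in type $D$. On disconnected surfaces, take tensor products.

Axioms (2) and (3) of \ref{dmod} are immediate. Note also that a connected surface which has a label $K$ and is not null is planar, and all its other labels are $\one$.

\begin{lemma}
\label{lcut}
Let $\Sigma$ be connected, and let $c$ be a labelled cut of $\Sigma$ with no null piece.
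\begin{enumerate}
\item If a curve of $c$ bounds a disk $\Delta$ in $\hS$, then it is labelled $K$ on the side of $\Delta$, and all the pieces inside $\Delta$ have type $D$.
\item If a curve of $c$ carries the labels $\one,K$, then either it bounds a disk in $\hS$, or $\Sigma$ has type $T$.
\item $\Sigma$ is not null.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use induction on the number of curves inside $\Delta$. The piece adjacent to $\partial\Delta$ inside $\Delta$ is planar. Its other circles are boundary circles of $\Sigma$ which have been coned off, or outer sides of curves bounding smaller disks. All of these are labelled $\one$. Since the piece is not null, the remaining label is $K$.

Now consider any circle $\delta$ labelled $K$ on a piece $P_0$. Let $\mathcal{P}$ be the smallest set of pieces which contains $P_0$ and contains, along with each piece, its neighbors across the circles labelled $\one$. Every member of $\mathcal{P}$ has a circle labelled $K$. Hence it is planar, has only one such circle, and has all its other labels equal to $\one$.

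Glue the members of $\mathcal{P}$ to each other along all the curves of $c$ except $\delta$. Each member other than $P_0$ is attached to exactly one predecessor, along its circle labelled $K$. So the gluing follows a tree, and produces a planar surface. The boundary of this surface consists of $\delta$ and of circles labelled $\one$. The latter are boundary circles of $\Sigma$, with the possible exception of the other side of $\delta$. If the exception does not occur, $\delta$ bounds a disk in $\hS$. If it does, $\hS$ is an annulus with its two ends glued together. This proves (2).

It also shows that if $\Sigma$ itself has a circle labelled $K$, then $\Sigma$ has type $D$. To prove (3), it remains to exclude that $\hS$ is a sphere, or a disk with a label in $J$. We may assume $c\neq\emptyset$. In the case of the sphere, (1) would put the label $K$ on both sides of a curve, whereas $K^*\neq K$. In the case of the disk, (1) shows that the piece meeting $\partial\hS$ is null.
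\end{proof}

\subsection{Construction: The gluing maps}\label{sglue}
Let $\Sigma$ be connected. If it is null, then by Lemma \ref{lcut}, $g_c$ is a map $0\r0$. If it has type $D$, then exactly one labelling of $c$ contributes, and all the pieces have type $D$. Let $g_c$ be the multiplication $\C\otimes\dots\otimes\C\r\C$.

Suppose $\Sigma$ has type $Y$ or $T$. Let $c_0\subseteq c$ consist of the curves which are essential in $\hS$. The other curves bound disks, any two of which are nested or disjoint, and their labels are determined by Lemma \ref{lcut}(1). The pieces inside these disks contribute factors $\C$, which we multiply out. Call the remaining pieces {\em outer}.

Each component of $\hS_{c_0}$ is obtained from exactly one outer piece by attaching disks to circles labelled $\one$. It is therefore identified with the result of coning off those circles, uniquely up to isotopy. Consequently, the source of $g_c$ is canonically isomorphic to
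\begin{equation}
\label{ereduce}
\bigoplus_{\mu}Z(\hS_{c_0};\lambda,\mu),
\end{equation}
where $\mu$ runs through the labellings of $c_0$. We define $g_c$ on \eqref{ereduce}.

In type $Y$, only labellings by $J$ contribute, by Lemma \ref{lcut}(2). Let $g_c$ be the gluing map of $Y$ for the cut $c_0$ of $\hS$.

In type $T$, if $c_0=\emptyset$, let $g_c$ be the identity. Otherwise, $c_0$ consists of $m\geq1$ parallel curves. Choose a homeomorphism $\phi:\TT\r\hS$ which takes the parametrized curves $S^1\times\{k/m\}$ to those of $c_0$. It identifies each piece of $\hS_{c_0}$ with $A$. By axiom (2), the space \eqref{ereduce} has the basis $u_i^{\otimes m}$, $i\in I$, where for $i=\one,K$ we put $u_i=1\in\C$. Define
\begin{equation}
\label{egt}
g_c(u_i^{\otimes m})=\phi_*e_i.
\end{equation}

In all cases, $g_c$ is bijective. For disconnected surfaces, we take tensor products of these maps.

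\begin{proposition}
\label{pext}
The above data form a totally non-rigid modular functor $Z_{Y,\rho}$. Its restriction to admissible surfaces labelled by $J$ is $Y$, and its representation on the torus, in the basis $g_\gamma(u_i)$, is $\rho$.
\end{proposition}

\begin{proof}
We first check that \eqref{egt} does not depend on $\phi$. Two choices differ by a homeomorphism of $\TT$ preserving the standard cut. Up to isotopies preserving the parametrized cut, such homeomorphisms are generated by the following three kinds.
\begin{itemize}
\item The translation by $1/m$. It is trivial in $SL_2(\Z)$, and it fixes $u_i^{\otimes m}$.
\item The Dehn twist in one of the $m$ annuli. It represents $T$, and it multiplies $u_i^{\otimes m}$ by $\theta_i$.
\item The map $(z,u)\mapsto(\bar z,-u)$. It represents $C$, and it takes $u_i^{\otimes m}$ to $u_{i^*}^{\otimes m}$.
\end{itemize}
Thus, independence of $\phi$ is exactly the condition \eqref{etorus}. As no other choices were made, the maps $g_c$ are natural.

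Next, we check transitivity for a cut $c\amalg d$. This is trivial if $\Sigma$ is null or has type $D$. Otherwise, note that a disk in $\hS$ contains no essential curve. Hence a curve of $d$ lying in an outer piece of $c$ bounds a disk in $\hS$ if and only if it bounds one in the corresponding component of $\hS_{c_0}$. The curves of $d$ in the other pieces all bound disks. So both sides of the transitivity equation multiply out the same factors $\C$, and we may assume that all the curves are essential.

In type $Y$, the equation is now the transitivity of $Y$. In type $T$, it is a tautology if $c=\emptyset$. If $c\neq\emptyset$, choose $\phi$ for $c\amalg d$, and use it for $c$ as well, after reparametrizing $\R/\Z$. The equation then says that gluing copies of $u_i$ gives $u_i$. For $i\in J$, this is the definition of $u_i$. For $i=\one,K$, it is the equation $1\cdot1=1$.

This proves that $Z_{Y,\rho}$ is a modular functor. The statements on $Y$ and $\rho$ hold by construction. Finally, $Z(P;a,K,b)\neq0$ only when $a=b=\one$, so $aK=0$ for all $a\neq\one$.
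\end{proof}

\section{Classification}
\label{sclass}

\subsection{Proof of Theorem \ref{t2}:}
Let $Z$ be totally non-rigid, and put $J=I\smallsetminus\{\one,K\}$.

First, $Z$ vanishes on null surfaces. Indeed, for every $i$, at least one of the labels $i$, $i^*$ is different from $\one$. Hence $hK=0$. By \eqref{edim}, a connected surface with a label $K$ therefore has a non-zero space only if it is planar and its other labels are $\one$. Also by \eqref{edim}, the space is $0$ if $\hS$ is a sphere or a disk with a label in $J$.

It follows that Lemma \ref{lcut} applies to every labelling which contributes to a gluing map of $Z$. By part (2) of the lemma, only labels from $J$ contribute when an admissible surface labelled by $J$ is cut along essential curves. Thus $Z$ restricts to a reduced modular functor $Y$ with label set $J$. By \eqref{etorus}, $Z(\TT)$ with the basis $e_i$ is a torus datum $\rho$ for $Y$.

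We claim that $Z\cong Z_{Y,\rho}$. Choose $0\neq w\in Z(D;K)$. Gluing a copy of $w$ to each circle labelled $\one$ gives a natural isomorphism
$$Z(\Sigma)\r Z(\hS).$$
In type $D$, identify $Z(\hS)=\C w$ with $\C$. We obtain a monoidal natural isomorphism $Z\cong Z_{Y,\rho}$, and we need to compare the gluing maps.

In a piece of type $D$, the vector corresponding to $1\in\C$ becomes $w$ when $w$ is glued to all its circles labelled $\one$. Use transitivity in $Z$, starting from the innermost curves. We see that these vectors glue to $w$ on every disk in $\hS$ bounded by a curve of $c$. This settles the case where $\Sigma$ has type $D$. In types $Y$ and $T$, it shows that $g_c$ is the gluing map of $Z$ for the cut $c_0$ of $\hS$, applied to \eqref{ereduce}. In type $Y$, this is the gluing map of $Y$, by definition.

In type $T$, naturality and transitivity give \eqref{egt}, with the idempotents $u_i$ of $Z$. It remains to note that the vector $v\in Z(A;K,\one)$ corresponding to $1\in\C$ is $u_K$. Indeed, both $v$ and the result of gluing $v\otimes v$ become $w$ when $w$ is glued on, so $v$ is idempotent. The case of $u_\one$ follows by applying the flip. This proves the claim.

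Finally, an isomorphism of modular functors preserves $\one$, $K$ and the idempotents $u_i$, and hence the basis $e_i$. It therefore induces an isomorphism of the functors $Y$ which matches the torus data. Conversely, such an isomorphism of pairs induces an isomorphism of the functors constructed in Section \ref{svac}. Together with Proposition \ref{pext}, this proves the theorem.
\qed

\section{Proof of the main theorems}
\label{sproof}

Put $\zeta=e^{2\pi\sqrt{-1}/3}$ and $\eta=\sqrt{-1}$.

\subsection{Proof of Theorem \ref{t1}:}
Let $A_{p,s}$ be the cohomology ring in the statement. Its standard basis consists of $1$, the class of a point, $p$ hyperbolic pairs, and $s$ classes whose square is the class of a point.

Suppose $Y$ is inert, with $p$ pairs of dual labels and $s$ self-dual labels, and has a torus datum $\rho$. For $a,b\in J$, the space $Z_{Y,\rho}(P;a,b,e)$ is non-zero only when $e=\one$ and $b=a^*$. Hence
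$$ab=\delta_{b,a^*}K,\qquad aK=0,\qquad K^2=0.$$
So the Verlinde algebra is $A_{p,s}$. Now apply Lemma \ref{ladd} to the reduced modular functor with no labels, for which $E^+=E^-=\{1\}$. To realize $A_{p,s}$, it is enough to find an odd $W^-$ of dimension $p+1$ and an even $W^+$ of dimension $p+1+s$, with $T$ diagonalizable and
$$1\in\spec W^-\subseteq\spec W^+.$$

If $p=2k-1$ with $k\geq1$, take
$$W^-=V(1,\zeta)^{\oplus k},\qquad W^+=\bigl(V(1)\oplus V(\zeta)\bigr)^{\oplus k}\oplus V(1)^{\oplus s}.$$
The case $k=1$, $s=0$ gives the modular functor with four labels $\one,x,y,K$, where $y=x^*$ and $\theta_x=\zeta$. Its Verlinde algebra is $\Z[x,y]/(x^2,y^2)$. It is not rigid by Proposition \ref{pdich}.

If $p=2k$ with $k\geq1$, and $s\geq1$, take
$$W^-=V(1,\zeta)^{\oplus k}\oplus V(\eta),$$
$$W^+=\bigl(V(1)\oplus V(\zeta)\bigr)^{\oplus k}\oplus V(\eta,\eta\zeta)\oplus V(1)^{\oplus(s-1)}.$$
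The parities are as required, by \ref{sreps}.

Conversely, suppose that $A_{p,s}$ with its standard basis is a Verlinde algebra. The form $\epsilon(ab)$ is non-degenerate, so $K$ is the class of a point, and $*$ is Poincar\'e duality. There are thus $p+1$ two-element orbits and $s$ self-dual labels. By Lemma \ref{lobst}, $p\geq1$, and $p$ is odd if $s=0$.

Lastly, Lemma \ref{lobst} shows that a modular functor with fewer than four labels has $K=\one$. It is therefore rigid, by Proposition \ref{pdich}.
\qed

\subsection{Proof of Theorem \ref{t3}:}
Write $\sigma=\sigma^+\oplus\sigma^-$, and let $E^\pm$ be as in Lemma \ref{ladd}. By \ref{sreps}, we can add odd representations $V(a,b)$ to $\sigma^-$ to obtain a $W^-$ with
$$\spec W^-=E^-+F$$
for some multiset $F$. We can then add even representations $V(a,b)$ to $\sigma^+$ to obtain a $W^+$ whose spectrum contains $E^++F$. Lemma \ref{ladd} gives an inert $Y'$ and a torus datum $\rho\cong W^+\oplus W^-$ for $Y\oplus Y'$. The modular functor $Z_{Y\oplus Y',\rho}$ has the required properties. Note that it also agrees with $Y$ on closed surfaces of genus $\geq2$, since $Y'$ vanishes on them.

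For the second statement, let $\Gamma$ be the commutator subgroup of $PSL_2(\Z)$. The quotient by $\Gamma$ is cyclic of order $6$, generated by $T$. Classically, $\Gamma$ is the fundamental group of a once-punctured torus, and $T^6$ is the loop around the puncture. So $\Gamma$ is free on two generators, and $T^6$ lies in its commutator subgroup.

For a character $\chi$ of $\Gamma$, let $U_\chi$ be the induced representation of $PSL_2(\Z)$. On $U_\chi$, the element $T$ permutes six lines cyclically, and $T^6=1$. Thus $U_\chi$ is even, and $\spec U_\chi$ consists of the six sixth roots of unity, regardless of $\chi$. Apply Lemma \ref{ladd} to the functor with no labels, with
$$W^-=V(1,\zeta),\qquad W^+=V(1)\oplus V(\zeta)\oplus U_\chi.$$
We obtain one and the same inert functor $Y'$ for all $\chi$, with torus data $\rho_\chi$. By \ref{sspaces}, the modular functors $Z_{Y',\rho_\chi}$ agree on all connected surfaces of genus $\neq1$.

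The restriction of $U_\chi$ to $\Gamma$ is the sum of the six conjugates of $\chi$. By the Krull--Schmidt theorem, each isomorphism class among the $\rho_\chi$ therefore comes from at most six characters $\chi$. Since the characters of $\Gamma$ form the group $(\C^\times)^2$, there are uncountably many such classes.
\qed

\end{document}
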